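\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,times,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}\newtheorem{df}[thm]{Definition}

\newcommand{\GN}{{\rm GN}}
\newcommand{\TC}{{\rm TC}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}

\begin{document}

\title{Galled Networks with Any Number of Reticulations\\ and Two Phase Transitions in Phylogenetic Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the first-order asymptotics of the number of galled networks with $n$ leaves and $k$ reticulations, uniformly in the whole range $0\leq k\leq 2n-2$. This reveals a discontinuous phase transition at $k=2n-2.869\ldots\sqrt n+\Theta(\log n)$: within a window of bounded width, the largest number of reticulations attached to one tree component drops from order $\sqrt n$ to at most four. It also confirms, for all large $n$, a unimodality conjecture of Fuchs, Yu and Zhang. For tree-child networks, we remove the hypothesis $k=o(n^{1/2})$ from the cube-root phase transition of Fuchs and Yu, and we show that the transition is governed by a discrete stable law.
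\end{abstract}

\section{Introduction and Results}

Phylogenetic networks describe evolutionary histories in which lineages merge as well as split; see \cite{HuRuSc}. Much recent work asks how many networks of a given class have $n$ leaves and $k$ reticulations, and what a typical one looks like. Fuchs and Yu \cite{FuYu} proved two theorems of this kind for $k=o(n^{1/2})$, one on tree-child networks and one on galled networks. In this paper, we sharpen both and extend them to all admissible $k$.

We first fix the terminology.

\begin{df}[Phylogenetic Networks]
A {\it phylogenetic network} is a simple directed acyclic graph with four kinds of nodes, distinguished by their (indegree, outdegree): one {\it root} $(0,1)$, {\it tree nodes} $(1,2)$, {\it reticulations} $(2,1)$, and {\it leaves} $(1,0)$. The $n$ leaves carry the labels $1,\ldots,n$. A network without reticulations is a {\it phylogenetic tree}.
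\end{df}

\begin{df}[Tree-Child Networks]
A network is {\it tree-child} if each node other than a leaf has a child which is not a reticulation. An edge entering a reticulation is {\it nested} if its tail is a descendant of a reticulation. A tree-child network without nested edges is {\it semi-simplex}.
\end{df}

Random networks are always uniformly distributed. Let $\TC_{n,k}$, $0\leq k\leq n-1$, count the tree-child networks with $n$ leaves and $k$ reticulations, and let $X_{n,k}$ be the number of nested edges of a random one. Set
\[
A_{n,k}:=\frac{2^{k-1}\sqrt2}{k!}\left(\frac2e\right)^nn^{n+2k-1},\qquad\lambda:=\sqrt{2k^3/n}.
\]
For $k=o(n^{1/2})$, it is known that
\begin{equation}\label{known-TC}
\TC_{n,k}\sim A_{n,k}\qquad\text{and}\qquad\PP(X_{n,k}=0)\sim e^{-\lambda};
\end{equation}
see Yu and Zhang \cite{YuZh} for the former and \cite{FuYu} for the latter. The asymptotics of $\TC_{n,k}$ has since been found for $k=\OO(n^{1/2})$ by Pons Viver \cite{Po}. Our first result gives the distribution of $X_{n,k}$ with no restriction on $k$.

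\begin{thm}\label{thm-TC}
For each fixed $i\geq0$, as $n\to\infty$ and uniformly for $0\leq k\leq n-1$,
\[
\PP(X_{n,k}=i)=[s^i]\,e^{-\lambda\sqrt{1-s}}+o(1).
\]
In particular, a random tree-child network is semi-simplex with probability tending to $0$ if and only if $k/n^{1/3}\to\infty$.
\end{thm}

Thus, for $k\sim cn^{1/3}$, the limit law is the discrete stable law of index $1/2$ from \cite{StHa}, which has infinite mean. We now turn to the main subject of the paper.

\begin{df}[Galled Networks]
The {\it tree components} of a network are the connected components left after deleting the reticulations. A network is {\it galled} if the two parents of each reticulation lie in a common tree component, to which the reticulation is then said to be {\it attached}.
\end{df}

This is equivalent to the definition by tree cycles in \cite{FuYu}. Let $\GN_{n,k}$, $0\leq k\leq2n-2$, count the galled networks with $n$ leaves and $k$ reticulations. Chang and Fuchs \cite{ChFu} proved that $\GN_{n,k}\sim A_{n,k}$ for fixed $k$. This was extended to $k=o(n^{1/3})$ in \cite{FuYu,YuZh}, and the second main theorem of \cite{FuYu} states that
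\begin{equation}\label{known-GN}
\GN_{n,k}=A_{n,k}\bigl(e^{-\lambda}+o(1)\bigr),\qquad k=o(n^{1/2}).
\end{equation}
Once $k/n^{1/3}\to\infty$, this is only an upper bound. For larger $k$, Fuchs, Yu and Zhang \cite{FuYuZh} obtained the asymptotics when $k-n$ is bounded, and an exact formula when $k=2n-2$. As far as we know, no asymptotic formula was available between these ranges.

To state our result, we need some notation. For integers $d\geq0$, let
\[
B(d):=\sum_{i\geq0}\frac{d!}{i!\,(d+i)!}\left(\frac{27}{256}\right)^i,
\]
which decreases to $1$ as $d\to\infty$. For $0\leq k\leq n$, define $u\in[0,1]$ and $N$ by
\begin{equation}\label{def-u}
\frac kn=\frac{2u^2}{(1+u)(4-3u)},\qquad N:=\frac{4n}{(1+u)(4-3u)}.
\end{equation}
Explicitly, $u=(k+\sqrt{49k^2+32kn})/(4n+6k)$. Put
\[
\Phi_{n,k}:=\binom nk\frac{N^{n+k-1}}{e^{n+k}}\cdot\frac{2^{3k-n}(4+5u)^{n-k}}{(1+u)^n}\sqrt{\frac{4+5u}{(1+u)(8+u)}}\;e^{u(1-3u)/16}B(n-k).
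\]
For $n\leq k\leq2n-2$, define
\[
r:=2n-2-k,\qquad h:=k+1-n,\qquad\Lambda:=\frac{3n+29h}{24},\qquad y:=\frac{r-\sqrt{r^2-4\Lambda}}2.
\]
Note that $n/8\leq\Lambda\leq4n/3$; we use $y$ only when $r^2>4\Lambda$. With the constants $c_0:=617/512$ and $\kappa:=8\sqrt2\,e^{-1/4}/\pi$, put
\begin{align*}
U_{n,k}&:=\kappa\,\frac{k!}{(k-n)!}\left(\frac32\right)^{k-n}8^r\,r!\,\frac{(1-y/r)^{r+1}}{\sqrt{1-2y/r}}\;e^{2y+c_0y^2/n}B(k-n)\qquad(r^2\geq7n),\\
V_{n,k}&:=\frac{k!}{h!}\left(\frac32\right)^h\frac{(8\Lambda)^r}{r!}\;e^{c_0r^2/n},
\end{align*}
and $U_{n,k}:=0$ if $r^2<7n$.

\begin{thm}\label{thm-GN}
As $n\to\infty$, uniformly in $k$,
\[
\GN_{n,k}\sim\begin{cases}\Phi_{n,k},&\text{if }0\leq k\leq n;\\ U_{n,k}+V_{n,k},&\text{if }n\leq k\leq2n-2.\end{cases}
\]
\end{thm}

For small $k$, this turns the additive error in (\ref{known-GN}) into a relative one and shows how far the resulting formula holds.

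\begin{cor}\label{cor-small}
For $k=o(n)$,
\[
\GN_{n,k}=A_{n,k}\exp\left(-\sqrt{\frac{2k^3}n}+\frac{7k^2}{8n}+\OO\left(\frac{k^{5/2}}{n^{3/2}}\right)+o(1)\right).
\]
Hence, within this range, $\GN_{n,k}\sim A_{n,k}e^{-\lambda}$ holds if and only if $k=o(n^{1/2})$.
\end{cor}

The terms $U_{n,k}$ and $V_{n,k}$ count networks of very different shape. Let $Y_{n,k}$ be the largest number of reticulations attached to one tree component of a random galled network. Let $q_0=0.20318\ldots$ be the solution of $q=e^{-2(1-q)}$ in $(0,1)$, and set
\[
r_*:=c_*\sqrt n-\frac{3\log n}{4(1-q_0)},\qquad c_*:=\frac2{\sqrt{3q_0(1-q_0)}}=2.8697\ldots.
\]

\begin{thm}\label{thm-jump}
Let $n\to\infty$ and $n\leq k\leq2n-2$.
\begin{itemize}
\item[(i)] If $r-r_*\to-\infty$, then $\GN_{n,k}\sim V_{n,k}$ and $\PP(Y_{n,k}\leq4)\to1$.
\item[(ii)] If $r-r_*\to+\infty$, then $\GN_{n,k}\sim U_{n,k}$ and $Y_{n,k}/(r-y)\to1$ in probability.
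\end{itemize}
\end{thm}

Since $r-y\geq r/2$, the variable $Y_{n,k}$ jumps between order $\sqrt n$ and at most $4$ within a window of bounded width. Our last result proves Conjecture~1 of \cite{FuYuZh} for all but finitely many $n$.

\begin{cor}\label{cor-unimodal}
For all sufficiently large $n$, the sequence $\GN_{n,k}$ is strictly increasing for $0\leq k\leq n$ and strictly decreasing for $n\leq k\leq2n-2$.
\end{cor}

Our starting point is the decomposition of galled networks from \cite{ChFu,GuRaZh}. We combine it with Lagrange inversion, as was done for galled tree-child networks in \cite{FuYu}. This leads to a large power of a divergent series. It is a classical principle that one factor of such a power tends to absorb almost everything; see \cite{BeRi}, which was applied in \cite{FuYuZh}, and the survey \cite{Ja} on condensation in random allocations. Our task is to make this principle uniform in two parameters and to find where it fails.

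The paper is organized as follows. Section~\ref{sec-tc} proves Theorem~\ref{thm-TC}. Section~\ref{sec-prep} prepares the count of galled networks, which is carried out in Sections~\ref{sec-low} and~\ref{sec-high}. Section~\ref{sec-cons} derives the consequences, and Section~\ref{sec-con} concludes. Throughout, $c$ and $C$ are positive constants which may change from line to line. To prove a uniform statement, it suffices to prove it along every sequence $k=k(n)$, and we pass to subsequences freely.

\section{Tree-Child Networks}\label{sec-tc}

In this section, we prove Theorem~\ref{thm-TC}. There are $(2\ell-3)!!$ phylogenetic trees with $\ell$ leaves, and their exponential generating function is $T(z):=1-\sqrt{1-2z}$. By Lagrange inversion,
\begin{equation}\label{tp}
t_p:=[z^p]T(z)^k=\frac{k}{2p-k}\binom{2p-k}p2^{k-p},\qquad(p\geq k\geq1).
\end{equation}
Write $a^{\overline m}:=a(a+1)\cdots(a+m-1)$. For $k\leq p\leq n-1$ and $\ell:=n-p$, set
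\[
W_i(p):=\frac{n!\,(2\ell-3)!!\,t_p}{\ell!\,k!}\cdot\frac1{2^k}\binom{2k}i(2\ell-1)^{\overline{2k-i}}\,(2p-k)^{\overline i}.
\]

\begin{lmm}\label{lmm-W}
For fixed $i$ and $k\to\infty$, the number of tree-child networks with $n$ leaves, $k$ reticulations and $i$ nested edges is asymptotic to $\sum_pW_i(p)$.
\end{lmm}

\begin{proof}
In a tree-child network, the $2k$ edges entering reticulations have distinct tails. Delete these edges and suppress their tails. What remains is a top tree, with $\ell$ leaves say, and $k$ lower trees rooted at the former reticulations, with $p=n-\ell$ leaves in total. The first factor of $W_i(p)$ counts these forests.

To recover the network, we place two points for each lower tree on the edges of the forest and join them to the root of that tree. The result is a tree-child network if and only if it is acyclic, and the nested edges are those starting on lower trees. The top tree has $2\ell-1$ edges and the lower trees have $2p-k$. Moreover, $m$ named points can be arranged along $a$ edges in $a^{\overline m}$ ways. Hence the rest of $W_i(p)$ counts the placements with exactly $i$ points on lower trees.

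If there is a cycle, then some lower tree carries a point and also has one of its own two points on a lower tree. Fix the positions of the $i$ points on lower trees. They meet at most $i$ trees, and each of their names is uniformly distributed among the $2k$ possibilities. So the proportion of placements with a cycle is at most $i^2/k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-TC}]
We may assume that $\lambda$ has a limit in $[0,\infty]$. If it is $0$, the claim follows from (\ref{known-TC}).

Suppose next that the limit is positive and finite. Let $x:=2kp/n$ range over a compact subset of $(0,\infty)$, so that $p=\Theta(k^2)=\Theta(n^{2/3})$. By (\ref{tp}) and Stirling's formula, uniformly in $x$,
\[
\frac{t_p}{2^p}\sim\frac{k\,e^{-k^2/(4p)}}{2\sqrt\pi\,p^{3/2}},\qquad\frac{(2\ell-3)!!}{\ell!}\sim\frac{(2n-3)!!}{2^p\,n!},\qquad(2\ell-1)^{\overline{2k}}\sim(2n)^{2k}e^{-x}.
\]
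Also, $W_i(p)/W_0(p)\sim x^i/i!$ and $A_{n,k}\sim(2n-3)!!\,(2n^2)^k/k!$. Therefore,
\[
\frac{W_i(p)}{A_{n,k}}\sim\frac{2k}n\cdot f(x)\,\frac{x^ie^{-x}}{i!},\qquad f(x):=\frac{\lambda}{2\sqrt\pi}\,x^{-3/2}e^{-\lambda^2/(4x)}.
\]
Summing over $p$ and using Lemma~\ref{lmm-W} and (\ref{known-TC}) gives
\[
\PP(X_{n,k}=i)\geq\int_0^\infty f(x)\frac{x^ie^{-x}}{i!}\,dx-o(1).
\]
The L\'evy density $f$ has Laplace transform $e^{-\lambda\sqrt s}$, so the integral equals $[s^i]e^{-\lambda\sqrt{1-s}}$. These numbers add up to $1$. Hence all the lower bounds are asymptotic equalities.

Finally, let $\lambda\to\infty$. We must show that $\PP(X_{n,k}=i)\to0$. By Lemma~\ref{lmm-W}, it suffices that $\sum_pW_{i+1}(p)/\sum_pW_i(p)\to\infty$. For large $k$,
\begin{equation}\label{ratio-i}
\frac{W_{i+1}(p)}{W_i(p)}=\frac{(2k-i)(2p-k+i)}{(i+1)(2\ell+2k-i-2)}\geq\frac{kp}{2(i+1)n}.
\end{equation}
As $p\geq k$, this settles the case $k/\sqrt n\to\infty$. So let $k=\OO(\sqrt n)$. With $a:=2p-k$, we have for $k\leq p\leq k^2/20$,
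\[
\frac{t_{p+1}}{2t_p}=1+\frac{k^2-3a-4}{(a+2)^2-k^2}\geq1+\frac{k^2}{8p^2}.
\]
The factors of $W_i(p)$ involving $\ell$ multiply to $(2\ell+2k-i-2)!/(2^{\ell-1}(\ell-1)!\,\ell!)$. For $\ell\geq n/2$, replacing $\ell$ by $\ell-1$ multiplies this by at least $(1-Ck/n)/2$. Now put $P:=\varepsilon\sqrt{kn}$, so that $k=o(P)$, $P=o(k^2)$ and $P=o(n)$. If $\varepsilon$ is a small constant, the two estimates show that $W_i(p)$ is nondecreasing for $k\leq p\leq P$. Thus, the terms with $p\geq P/2$ make up at least a third of $\sum_pW_i(p)$. For these terms, (\ref{ratio-i}) is at least $c\lambda$, which tends to infinity.
\end{proof}

\section{Tree Components of Galled Networks}\label{sec-prep}

A galled network with $k$ reticulations has $k+1$ tree components. A component has {\it type} $(\ell,j)$ if it contains $\ell$ leaves and has $j$ attached reticulations. Number these reticulations and replace each by two leaves with the same label, one below each parent. This gives a rooted binary tree in which $\ell$ labels occur once, $j$ labels occur twice, and there is no {\it twin cherry}, i.e., no pair of sibling leaves with equal labels; see \cite{GuRaZh}. Let $D_{\ell,j}$ be the number of such trees and set
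\[
m_{\ell,j}:=\frac{D_{\ell,j}}{\ell!\,j!},\qquad\mu_j(z):=\sum_{\ell\geq0}m_{\ell,j}z^\ell,\qquad M(z,w):=\sum_{j\geq0}\mu_j(z)w^j.
\]
We have $D_{\ell,1}=\ell\,(2\ell-1)!!$, so that
\[
\mu_0(z)=T(z),\qquad\mu_1(z)=z(1-2z)^{-3/2}.
\]
We will also need the values
\begin{equation}\label{values}
D_{0,2}=3,\qquad D_{1,2}=20,\qquad D_{0,3}=87,\qquad D_{0,4}=6249;
\end{equation}
see Table~1 in \cite{Zh}, which lists $\binom{\ell+j}jD_{\ell,j}$.

\begin{lmm}\label{lmm-lagrange}
We have
\begin{equation}\label{lagrange}
\GN_{n,k}=\frac{n!}{k+1}[z^nw^k]M(z,w)^{k+1}.
\end{equation}
Moreover, the networks with a given multiset of component types are counted by the terms of the product which use this multiset of monomials $z^\ell w^j$.
\end{lmm}

\begin{proof}
Let $G:=\sum_{n,k}\GN_{n,k}z^nv^k/n!$. A galled network consists of the component of its root and one galled network below each reticulation attached to it. Hence $G=M(z,vG)$, as in \cite{ChFu}. Lagrange inversion for $vG$ gives (\ref{lagrange}). The same argument applies if each $m_{\ell,j}$ is multiplied by its own indeterminate.
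\end{proof}

The next estimate is close to those derived from a recurrence in \cite{FuYuZh}. We give a short proof by Burnside's lemma, which Zhang \cite{Zh} used to obtain exact formulas for $D_{\ell,j}$.

\begin{lmm}\label{lmm-D}
Let $s:=\ell+2j\geq1$ and write $D_{\ell,j}=2^{-j}(2s-3)!!\,\theta_{\ell,j}$. Then, uniformly as $s\to\infty$,
\[
\theta_{\ell,j}=e^{-j/(2s)}+o(1).
\]
In particular, $C_0:=\sup\theta_{\ell,j}$ is finite.
\end{lmm}

\begin{proof}
The geometric mean of the largest $i$ factors of $(2s-3)!!$ is at least that of all $s-1$ factors. Thus,
\begin{equation}\label{df}
\frac{(2s-2i-3)!!}{(2s-3)!!}\leq\left(\frac e{s-1}\right)^i,\qquad(0\leq i\leq s-1).
\end{equation}
Distinguish the two copies of each repeated label. Then $D_{\ell,j}$ is the number of orbits of $({\mathbb Z}/2{\mathbb Z})^j$ on the phylogenetic trees without twin cherries. By inclusion--exclusion, the number of these trees is $\sum_i(-1)^i\binom ji(2s-2i-3)!!$. By (\ref{df}) and dominated convergence, this equals $(2s-3)!!\,(e^{-j/(2s)}+o(1))$.

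Now consider such a tree which is fixed by a group element swapping $p\geq1$ pairs. The swapped leaves fill $b$ pairs of sibling subtrees which are exchanged. As there is no twin cherry, $1\leq b\leq p/2$. There are at most $2^pp!\,[z^p]T(z)^b/b!\leq4^pp!/b!$ choices for these pairs of subtrees. Contracting each pair to a leaf gives a tree with $s-2p+b$ leaves. By (\ref{df}), the number of fixed points of all non-identity elements, divided by $(2s-3)!!$, is therefore at most
\[
\sum_{p\geq2}\ \sum_{1\leq b\leq p/2}\frac{(4j)^p}{b!}\left(\frac e{s-1}\right)^{2p-b}=\OO\left(\frac1s\right).
\]
Burnside's lemma completes the proof.
\end{proof}

For $j\geq1$, the lemma says that $m_{\ell,j}=\theta_{\ell,j}[z^\ell]\nu_j(z)$, where
\begin{equation}\label{beta}
\nu_j(z):=\beta_j(1-2z)^{1/2-2j},\qquad\beta_j:=\frac{(4j-3)!!}{2^jj!}\sim\frac{8^jj!}{4\sqrt2\,\pi j^2}.
\end{equation}
We will also use that, for fixed $p$ and $R\to\infty$,
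\begin{equation}\label{fact-sum}
\sum_{p\leq j\leq R/2}j!\left(\frac4R\right)^j=\OO(R^{-p}).
\end{equation}
Indeed, by Stirling's formula, the $j$-th term is at most $C\sqrt j\,(j/R)^p(2/e)^{j-p}$.

\section{Galled Networks with at Most $n+\OO(1)$ Reticulations}\label{sec-low}

In this section, we prove the first part of Theorem~\ref{thm-GN}. Set $d:=n-k$. For $1\leq k<n$, with $u$ from (\ref{def-u}), let
\[
\zeta:=\frac{1-u^2}2,\qquad\sigma^2:=\frac{k(1-u^2)(8+u)}{4u^4}.
\]
Note that $T(\zeta)=1-u$, $N=2k/u^2$ and
\begin{equation}\label{d-u}
d=\frac{k(1-u)(4+5u)}{2u^2}.
\end{equation}

\begin{pro}\label{pro-low}
\begin{itemize}
\item[(i)] If $k\to\infty$ and $d\to\infty$, then
\[
\GN_{n,k}\sim\frac{n!\,\beta_k\,u^{1-4k}(1-u)^k}{\sqrt{2\pi}\,\sigma\,\zeta^n}\;e^{u(1-3u)/16}.
\]
\item[(ii)] For fixed $m\geq0$,
\[
\GN_{n,n-m}\sim n!\,\beta_ne^{-1/8}\left(\frac9{16}\right)^m\frac{B(m)}{m!},\qquad\GN_{n,n+m}\sim n!\,\beta_ne^{-1/8}\left(\frac3{16}\right)^m\frac{B(m)}{m!}.
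\]
Moreover, $k-Y_{n,k}$ is bounded in probability for $k=n\pm m$.
\end{itemize}
\end{pro}

We treat both parts together as long as possible. In case (ii), and only while proving the proposition, we redefine $\zeta:=1/k$, $u:=\sqrt{1-2\zeta}$ and $\sigma:=1$. Put
\[
\vartheta:=\frac1{1-u},\qquad\Omega:=\frac{\beta_ku^{1-4k}(1-u)^k}{\sigma\zeta^n}.
\]
Then $\vartheta=o(k)$ in case (i), by (\ref{d-u}), and $\vartheta\sim k$ in case (ii).

To a power series $F$ with nonnegative coefficients, we associate the random variable with probability generating function $F(\zeta x)/F(\zeta)$. Products of series correspond to sums of independent variables. In case (i), the characteristic function of the variable associated with $(1-2z)^{-\alpha}$, $\alpha\geq k/2$, has modulus
\begin{equation}\label{char}
\left(1+\frac{4(1-u^2)}{u^4}\sin^2\frac\tau2\right)^{-\alpha/2}\leq\left(1+\frac{c\sigma^2\tau^2}k\right)^{-k/4}\leq\frac1{1+c\sigma^2\tau^2/4},\qquad(|\tau|\leq\pi).
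\end{equation}
By Fourier inversion, any sum of independent variables with such a summand has point probabilities $\OO(1/\sigma)$. In case (ii), this last statement is trivial.

By (\ref{lagrange}), $\GN_{n,k}/n!$ is the sum of $[z^n]\prod_i\mu_{j_i}(z)/(k+1)$ over all tuples $(j_0,\ldots,j_k)$ with sum $k$. For large $k$, the tuples with $b_1$ ones, $b_2$ twos, one large entry and otherwise zeros contribute
\[
Z(b_1,b_2):=\frac{k!}{b_1!\,b_2!\,(k-b_1-b_2)!}\,[z^n]\,\mu_{k-b_1-2b_2}\,\mu_1^{b_1}\mu_2^{b_2}\,T^{k-b_1-b_2}.
\]
We first show that only these tuples matter.

\begin{lmm}\label{lmm-reduce}
For each fixed $b_0$,
\[
\frac{\GN_{n,k}}{n!}=\sum_{b_1+2b_2\leq b_0}Z(b_1,b_2)+\OO(2^{-b_0}\Omega)+o(\Omega),
\]
where the implied constant does not depend on $b_0$. In case (i), the terms with $b_2>0$ are $o(\Omega)$.
\end{lmm}

\begin{proof}
For $j\geq2$, bound $\mu_j$ coefficientwise by $C_0\nu_j$, and keep $\mu_0$ and $\mu_1$. The product of the resulting series is $(1-2z)^{-k}$ times a series with nonnegative coefficients. By (\ref{char}), its $n$-th coefficient is at most $C/(\sigma\zeta^n)$ times its value at $\zeta$. This gives
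\begin{equation}\label{tuple-bound}
[z^n]\prod_i\mu_{j_i}\leq\frac{C\Omega}{u\vartheta\beta_k}\prod_if_{j_i},
\end{equation}
where $f_0:=1$, $f_1:=u(1+u)/2$ and $f_j:=C_0u\vartheta\beta_j$ for $j\geq2$. Let $w:=1/(2k)$. By (\ref{beta}) and (\ref{fact-sum}),
\begin{equation}\label{f-sums}
\frac{k}{u}f_1w=\OO(1),\qquad\frac kuf_2w^2=\OO\left(\frac\vartheta k\right),\qquad\frac ku\sum_{3\leq j\leq k/2}f_jw^j=\OO\left(\frac\vartheta{k^2}\right).
\end{equation}

First, consider the tuples with all entries at most $k/2$. They have at least one nonzero entry. So the sum of $\prod_if_{j_i}$ over them is at most
\[
w^{-k}\Bigl(\Bigl(1+\sum_{1\leq j\leq k/2}f_jw^j\Bigr)^{k+1}-1\Bigr)=\OO\bigl(u(2k)^k\bigr).
\]
This is $o(u\beta_k)$ because $2<8/e$. Hence these tuples contribute $o(\Omega)$.

Every other tuple has a unique entry $k-b$ with $b<k/2$. Its $k+1$ possible positions cancel the factor $1/(k+1)$. By (\ref{beta}),
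\[
\frac{f_{k-b}}{u\vartheta\beta_k}=C_0\frac{\beta_{k-b}}{\beta_k}\leq\frac C{(4k)^b}=C\,2^{-b}w^b.
\]
Thus, the bound (\ref{tuple-bound}) is at most $C\Omega\,2^{-b}\prod f_{j_i}w^{j_i}$, with the product over the other $k$ entries. By (\ref{f-sums}), these products add up to $\OO(1)$. Those containing an entry $\geq3$ add up to $\OO(\vartheta/k^2)$, and those containing a $2$ add up to $\OO(\vartheta/k)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro-low}]
(i) Fix $b$. Let $S$ be the random variable associated with
\[
\nu_{k-b}\,\mu_1^b\,T^{k-b}=\beta_{k-b}\,z^k(1-2z)^{-2k+(b+1)/2}\,(T/z)^{k-b},
\]
and let $L$ be its summand associated with $\nu_{k-b}$. Then
\begin{equation}\label{Zb}
Z(b,0)=\binom kb\,\zeta^{-n}\,\nu_{k-b}(\zeta)\,\mu_1(\zeta)^b\,T(\zeta)^{k-b}\;{\mathbb E}\bigl(\theta_{L,k-b}{\bf 1}_{\{S=n\}}\bigr).
\end{equation}

The variable associated with $(1-2z)^{-2k}T^k$ has mean $2k(1-u^2)/u^2+k(1+u)/(2u)=n$ and variance $\sigma^2$; this is the reason for (\ref{def-u}). Since $k\zeta\to\infty$, the variable $S$ has mean $n+\OO(\zeta/u^2)=n+o(\sigma)$ and variance asymptotic to $\sigma^2$. Next,
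\[
\log\frac{T(z)}z=\sum_{i\geq1}\binom{2i}i\frac{z^i}{2^{i+1}i}
\]
has nonnegative coefficients, bounded by those of $-\log(1-2z)$. Hence $S-k$ is compound Poisson with positive jumps, and its third cumulant is $\OO(k\zeta/u^6)=o(\sigma^3)$. So the characteristic function of $(S-n)/\sigma$ converges to that of a standard normal variable. By Fourier inversion, with (\ref{char}) as the dominating function,
\[
\PP(S=n)\sim\frac1{\sqrt{2\pi}\,\sigma}.
\]

The variable $L+2(k-b)$ has mean $N(1+\OO(1/k))$ and variance $\OO(N^2/k)$. Write $L$ as a sum of two independent, identically distributed halves. If $L$ deviates from its mean by $\varepsilon N$, then one half deviates by $\varepsilon N/2$, which has probability $o(1)$. The other half has point probabilities $\OO(1/\sigma)$ by (\ref{char}). Therefore,
\[
\PP\bigl(|L-{\mathbb E}L|>\varepsilon N,\ S=n\bigr)=o(1/\sigma).
\]
By Lemma~\ref{lmm-D}, we may thus replace $\theta_{L,k-b}$ in (\ref{Zb}) by $e^{-k/(2N)}=e^{-u^2/4}$. Since $\beta_{k-b}\sim\beta_k(8k)^{-b}$, we obtain
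\[
Z(b,0)\sim\frac{\Omega\,e^{-u^2/4}}{\sqrt{2\pi}}\cdot\frac1{b!}\left(\frac{u(1+u)}{16}\right)^b.
\]
Summing over $b$ with Lemma~\ref{lmm-reduce} proves (i).

(ii) Here $d=\pm m$ and $\Omega=\Theta(\beta_kk^d)$. Substitute $z=x/k$. For fixed $b$, we have the coefficientwise limits
\[
\frac{\mu_{k-b}}{\beta_{k-b}}\to e^{-1/4}e^{4x},\qquad\left(\frac Tz\right)^{k-b}\to e^{x/2},\qquad\frac{\mu_1}z\to1,\qquad\mu_2\to\frac32.
\]
After removing the factor $z^{k-b_2}$ in $Z(b_1,b_2)$, we need the coefficient of $z^{d+b_2}$. It vanishes if $d+b_2<0$. Otherwise,
\[
Z(b_1,b_2)\sim\beta_k\,e^{-1/4}\left(\frac{9k}2\right)^d\frac{(1/8)^{b_1}}{b_1!}\cdot\frac{(27/256)^{b_2}}{b_2!\,(d+b_2)!}.
\]
Summing with Lemma~\ref{lmm-reduce} and using $\beta_k\sim\beta_n(8n)^{-d}$ gives both formulas. The claim about $Y_{n,k}$ follows from Lemmas~\ref{lmm-lagrange} and~\ref{lmm-reduce}.
\end{proof}

For small $k$, another form of $\Phi_{n,k}$ is convenient. With $x:=k/n$,
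\begin{equation}\label{Phi-xi}
\Phi_{n,k}=\chi_{n,k}\binom nk2^k\left(\frac2e\right)^nn^{n+k-1}e^{n\xi(x)},
\end{equation}
where $\chi_{n,k}=\Theta(1)$, $\chi_{n,k}\to1/\sqrt2$ if $k=o(n)$, and
\[
\xi(x):=-x-(1+x)\log\bigl((1+u)(1-\tfrac34u)\bigr)+(1-x)\log(1+\tfrac54u)-\log(1+u).
\]
Taylor expansion with (\ref{def-u}) gives
\begin{equation}\label{xi-exp}
\xi(x)=-\tfrac12u^3+\tfrac{17}{32}u^4+\OO(u^5)=-\sqrt2\,x^{3/2}+\tfrac{11}8x^2+\OO(x^{5/2}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-GN} for $k\leq n$]
If $k$ is fixed, then $\Phi_{n,k}\sim A_{n,k}$ by (\ref{Phi-xi}) and (\ref{xi-exp}), and the claim follows from (\ref{known-GN}). Let $k\to\infty$. Stirling's formula gives $\beta_k\sim2^{k-1/2}(2k)^{2k-1}e^{-2k}/k!$, and hence
\[
\Phi_{n,k}\sim\frac{n!\,\beta_k}{d!\,e^d}\left(\frac{N(4+5u)}{2(1+u)}\right)^du^{2-4k}\left(\frac2{1+u}\right)^k\sqrt{\frac{2(4+5u)}{(1+u)(8+u)}}\;e^{u(1-3u)/16}B(d).
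\]
If $d\to\infty$, this agrees with Proposition~\ref{pro-low}(i). Indeed, $d!\sim\sqrt{2\pi d}\,(d/e)^d$, and by (\ref{d-u}),
\[
\zeta=\frac{2d(1+u)}{N(4+5u)},\qquad\frac{1-u}\zeta=\frac2{1+u},\qquad\sigma^2=\frac{d(1+u)(8+u)}{2u^2(4+5u)}.
\]
If $d$ is fixed, then $k(1-u)\to2d/9$, so that $u^{-4k}(2/(1+u))^k\to e^d$. Thus, $\Phi_{n,k}$ is asymptotic to $n!\,\beta_k(9k/2)^de^{-1/8}B(d)/d!$, which agrees with Proposition~\ref{pro-low}(ii).
\end{proof}

\section{Galled Networks with at Least $n$ Reticulations}\label{sec-high}

In this section, we prove the second part of Theorem~\ref{thm-GN}. We begin with a sum which explains the shape of $U_{n,k}$. Set
\[
\eta_i:=\frac{(r-i)!\,\Lambda^i}{i!},\qquad H:=\sum_{0\leq i<r/2}\eta_i.
\]

\begin{lmm}\label{lmm-H}
If $n\to\infty$ and $r^2\geq7n$, then
\[
H\sim r!\,\frac{(1-y/r)^{r+1}}{\sqrt{1-2y/r}}\;e^{2y}.
\]
The terms with $i>2y+\log n$ contribute $o(H)$. If $y\to\infty$, so do those with $|i-y|>y^{3/5}$.
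\end{lmm}

\begin{proof}
We have $\Lambda=y(r-y)$, and $y/r\leq0.3$ since $r^2\geq5\Lambda$. If $y$ is bounded, then $\eta_i/r!\sim y^i/i!$ for fixed $i$, and $\eta_i/r!\leq(2y)^i/i!$ for $i<r/2$. So $H\sim r!\,e^y$, as claimed.

Let $y\to\infty$. The ratio $\eta_{i+1}/\eta_i=y(r-y)/((i+1)(r-i))$ is decreasing for $i<r/2$. For $|i-y|\leq y^{3/5}$, it gives
\[
\eta_i\sim\eta_y\exp\left(-\frac{(i-y)^2(r-2y)}{2y(r-y)}\right),
\]
where $\eta_y$ is defined with the gamma function. By log-concavity, the other terms are negligible. Thus $H\sim\eta_y\sqrt{2\pi y(r-y)/(r-2y)}$, and Stirling's formula gives the claim.
\end{proof}

With $Q:=(k!/h!)(3/2)^h8^r$ and $g(i):=e^{c_0i^2/n}\Lambda^i/i!$, we therefore have
\begin{equation}\label{UV}
V_{n,k}=Q\,g(r),\qquad U_{n,k}\sim Q\,\frac{2\kappa h}3\,H\,e^{c_0y^2/n}B(k-n)\quad(r^2\geq7n).
\end{equation}
Since $H\geq r!$, it follows that
\begin{equation}\label{V-small}
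V_{n,k}/U_{n,k}=\OO\bigl((Cn/r^2)^r\bigr)=o(1),\qquad\text{if }r/\sqrt n\to\infty.
\end{equation}

If $k=n+m$ with $m$ fixed, then $y\to1/8$ and $\kappa8^rr!\sim e^{-1/4}\beta_n(8n)^{-m}$. So $U_{n,k}$ agrees with Proposition~\ref{pro-low}(ii), and the theorem holds. For the rest of this section, we assume that $h\to\infty$.

Call $\delta:=2\ell+j-2\geq0$ the {\it deficit} of a component of type $(\ell,j)$, and write $K:=k+1$. The deficits of the $K$ components add up to $r$. So (\ref{lagrange}) becomes
\[
\GN_{n,k}=\frac{n!}K\sum_{\delta_1+\cdots+\delta_K=r}[z^n]\prod_{i=1}^Ka_{\delta_i}(z),\qquad a_\delta(z):=\sum_\ell m_{\ell,\delta+2-2\ell}\,z^\ell.
\]
By (\ref{values}),
\[
a_0(z)=z+\frac32,\qquad a_1(z)=z+\frac{29}2,\qquad a_2(z)=\frac{z^2}2+10z+\frac{2083}8.
\]
In this section, set
\[
t:=\frac{3n}{2h}\geq\frac32,\qquad\sigma^2:=\frac{nh}K,\qquad\gamma_\delta:=\frac{a_\delta(t)}{8^\delta a_0(t)}.
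\]
Then $K/a_0(t)=2h/3$ and $K\gamma_1=\Lambda$. Let $L_\delta$ have probability generating function $a_\delta(tx)/a_\delta(t)$. Thus, $L_0$ and $L_1$ are Bernoulli variables with means $p_0=n/K$ and $p_1=t/(t+29/2)$. We give a tuple $(\delta_1,\ldots,\delta_K)$ the {\it weight}
\[
\prod_{i=1}^K\gamma_{\delta_i}\cdot\sqrt{2\pi}\,\sigma\,\PP\Bigl(\sum_{i=1}^KL_{\delta_i}=n\Bigr),
\]
where the summands are independent. We call the part after the product its {\it local factor}.

We use the local limit theorem for a sum $S$ of independent Bernoulli variables with variance $s^2\to\infty$ (see, e.g., \cite{Pi}): uniformly in $m$,
\begin{equation}\label{llt}
\sqrt{2\pi}\,s\,\PP(S=m)=e^{-(m-{\mathbb E}S)^2/(2s^2)}+o(1).
\end{equation}
It shows that the local factor is $\OO(1)$ if at least $K/2$ entries vanish. Applied to $K$ copies of $L_0$, it gives $\binom Kn(3/2)^h\sim a_0(t)^Kt^{-n}/(\sqrt{2\pi}\,\sigma)$. Hence
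\begin{equation}\label{weights}
\GN_{n,k}\sim Q\cdot(\text{total weight of the tuples with sum }r).
\end{equation}

\begin{lmm}\label{lmm-gamma}
For $\delta\geq1$, we have $\gamma_\delta\leq C\,\delta!\,\max(1,t/\delta)^{\delta/2}$. If $\delta/t\to\infty$, then
\[
K\gamma_\delta\sim\frac{2\kappa h}3\,\delta!\qquad\text{and}\qquad\PP(L_\delta\neq0)\to0.
\]
\end{lmm}

\begin{proof}
Let $D:=\delta+2$. The type $(\ell,D-2\ell)$ has $s=2D-3\ell$ in Lemma~\ref{lmm-D}. So by (\ref{df}) and (\ref{beta}),
\[
m_{\ell,D-2\ell}\leq C_0\,\beta_D\left(\frac e{2D-1}\right)^{3\ell}\frac{(4D^2)^\ell}{\ell!}\leq C\,8^\delta\delta!\,\frac{(C/D)^\ell}{\ell!}.
\]
For $\ell\leq D/2$, we have $(t/D)^\ell\leq t\max(1,t/\delta)^{\delta/2}$. This gives the first claim. If $\delta/t\to\infty$, then the terms of $a_\delta(t)$ with $\ell\geq1$ add up to $o(8^\delta\delta!)$, whereas $m_{0,D}\sim e^{-1/4}\beta_D\sim\kappa\,8^\delta\delta!$.
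\end{proof}

For a cutoff $\Delta$, let $E(x):=K\sum_{2\leq\delta\leq\Delta}\gamma_\delta x^\delta$. Consider the tuples of length $K$ or less, with $i$ ones, whose other entries are at most $\Delta$ and have sum $b$. For a given length, the sum of their products $\prod\gamma$ is at most
\begin{equation}\label{exp-bound}
\frac{\Lambda^i}{i!}\,[x^b]e^{E(x)}.
\end{equation}
We now distinguish two ranges.

\begin{pro}\label{pro-mid}
If $h\to\infty$ and $r/\sqrt n\to\infty$, then $\GN_{n,k}\sim U_{n,k}$ and $Y_{n,k}/r\to1$ in probability.
\end{pro}

\begin{proof}
Either $t\leq6$, or else $r\geq n/2$ and $t=o(n)$. In both cases, $t/r\to0$ and $nt/r^2\to0$. Take $\Delta:=r/2$. For $2\leq\delta<t$, Lemma~\ref{lmm-gamma} gives
\[
\gamma_\delta(4/r)^\delta\leq C\bigl(4\sqrt{\delta t}/r\bigr)^\delta\leq C\delta\,(t/r^2)(4t/r)^{\delta-2}.
\]
Using (\ref{fact-sum}) for the other terms, we get $E(4/r)=\OO(nt/r^2)=o(1)$.

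The local factor is always $\OO(\sqrt n)$. So the tuples with all entries at most $r/2$ have total weight at most
\[
C\sqrt n\,(r/4)^re^{4\Lambda/r+E(4/r)}=(r/4)^re^{o(r)}=o(r!).
\]
This is negligible compared with $hH$.

Every other tuple has one entry $J>r/2$ and at least $K/2$ zeros. Suppose that it has $i$ ones and that its remaining entries have sum $b$. Then $J!=(r-i-b)!\leq(r-i)!\,(2/r)^b$. By Lemma~\ref{lmm-gamma} and (\ref{exp-bound}), the tuples with $b>0$ have total weight at most
\[
Ch\sum_{i<r/2}\eta_i\bigl(e^{E(2/r)}-1\bigr)=o(hH).
\]
Similarly, by Lemma~\ref{lmm-H}, those with $b=0$ and $i>2y+\log n$ have total weight $o(hH)$.

There remain the tuples with $b=0$ and $i\leq2y+\log n$. Here $i=o(\sqrt n)$, because $y\leq2\Lambda/r$. Thus,
\[
K\gamma_{r-i}\binom{K-1}i\gamma_1^i\sim\frac{2\kappa h}3\,\eta_i.
\]
The $K-1$ Bernoulli summands have total mean $n+\OO(1+i/t)=n+o(\sigma)$ and variance asymptotic to $\sigma^2$, since $\sigma^2=\Theta(n/t)$. The event $L_{r-i}\neq0$ contributes $o(1)$ to the local factor. So, by (\ref{llt}), the local factor tends to $1$ uniformly.

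The total weight is therefore asymptotic to $2\kappa hH/3$. Since $y^2/n\to0$, the formula follows from (\ref{UV}) and (\ref{weights}). By Lemma~\ref{lmm-lagrange}, we have also shown that, with probability tending to $1$, one component has type $(0,r-i+2)$ with $i=o(r)$ and all others have deficit at most $1$.
\end{proof}

\begin{pro}\label{pro-top}
If $r=\OO(\sqrt n)$, then $\GN_{n,k}\sim U_{n,k}+V_{n,k}$. Up to errors $o(\GN_{n,k})$, the term $V_{n,k}$ counts the networks with all deficits at most $2$, and $U_{n,k}$ counts those which have one component of type $(0,j)$ with $j\sim r-y$ and all other deficits at most $2$.
\end{pro}

\begin{proof}
Now $K\sim2n$, $\Lambda\sim4n/3$, $\sigma^2\sim n/2$ and $t\to3/2$. Moreover, $\gamma_\delta\leq C\delta!$ and all local factors are bounded. Suppose that $r\leq C_1\sqrt n$ and put $x_0:=C_1\sqrt n/\Lambda$. Take $\Delta:=\lfloor\varepsilon\sqrt n\rfloor$, where the constant $\varepsilon\leq1$ is so small that $\Delta x_0\leq1/2$. Call an entry {\it large} if it exceeds $\Delta$, and {\it small} otherwise. We have $E(x_0)=\OO(1)$, and the terms with $\delta\geq3$ contribute $\OO(n^{-1/2})$ to it.

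\smallskip
{\it Step 1: The small entries.} Consider tuples of small entries with sum $i\leq r$. As $\Lambda^{i-b}/(i-b)!\leq x_0^b\Lambda^i/i!$, it follows from (\ref{exp-bound}) that their products $\prod\gamma$ add up to $\OO(\Lambda^i/i!)$. For the same reason, tuples with an entry $\geq3$ contribute $o(\Lambda^i/i!)$, and tuples with exactly $m$ twos contribute at most $(C^m/m!)\Lambda^i/i!$.

Now let the length be $K'\in\{K-1,K\}$, and let there be $m$ twos and $i-2m$ ones, with $m$ fixed. Uniformly in $i\leq r$, the products add up to
\[
\frac{K'!\;\gamma_1^{i-2m}\gamma_2^m}{(K'-i+m)!\,(i-2m)!\,m!}=\frac{\Lambda^i}{i!}\left(e^{-i^2/(4n)}\,\frac1{m!}\left(\frac{K\gamma_2\,i^2}{\Lambda^2}\right)^m+o(1)\right).
\]
From $a_2(3/2)=553/2$, we get $K\gamma_2/\Lambda^2\sim1659/(1024n)$. The Bernoulli summands have total mean $n-i(p_0-p_1)+\OO(1)$, where $p_0-p_1\to13/32$. By (\ref{llt}), the local factor is
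\[
e^{-169i^2/(1024n)}+o(1).
\]
This remains true if one large entry $J$ is added, since $\PP(L_J\neq0)\to0$. Sum over $m$ and note that $(1659-256-169)/1024=c_0$. We conclude that the small entries, together with the local factor, contribute $(1+o(1))g(i)$ uniformly in $i\leq r$.

\smallskip
{\it Step 2: The large entries.} By Step~1, the tuples without a large entry have total weight $(1+o(1))g(r)$. By Step~1 and Lemma~\ref{lmm-gamma}, those with exactly one have total weight
\begin{equation}\label{one-large}
(1+o(1))\,\frac{2\kappa h}3\sum_{i<r-\Delta}\eta_i\,e^{c_0i^2/n}.
\end{equation}
A tuple has only $\OO(1)$ large entries. If it has at least two, with sum $J$, then the product of their factorials is at most $2^{-\Delta}J!$. So these tuples have total weight at most $n^{\OO(1)}2^{-\Delta}\sum_{i<r-\Delta}\eta_i$, which is negligible.

\smallskip
{\it Step 3: Evaluation of (\ref{one-large}).} We may assume that $r>\Delta$ and that $\rho:=r/\sqrt\Lambda$ converges. By Stirling's formula, uniformly for $0\leq i\leq r$,
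\[
\log\frac{\eta_i}{\eta_r}=\sqrt\Lambda\,\psi\left(\frac i{\sqrt\Lambda}\right)+\OO(\log n),\qquad\psi(x):=\int_x^\rho\log\bigl(s(\rho-s)\bigr)\,ds.
\]
Note that $\eta_r=\Theta(g(r))$. If $\rho\leq2$, then $\psi$ increases strictly to $\psi(\rho)=0$. If $\rho>2$, its only local maxima are at $\rho$ and at $y/\sqrt\Lambda$, and
\[
\psi\bigl(y/\sqrt\Lambda\bigr)=\rho\,\varphi(q),\qquad q:=y/r,\qquad\varphi(q):=-\log q-2(1-q).
\]
The function $\varphi$ is decreasing on $(0,1/2]$ and vanishes at $q_0$. Also, $q(1-q)=\rho^{-2}$.

If $r^2<7n$, then $\rho^{-2}\geq4/21-o(1)$, whereas $q_0(1-q_0)<0.17$. So $\psi$ is negative and bounded away from $0$ in the range of (\ref{one-large}). Hence (\ref{one-large}) is $\OO(e^{-c\sqrt n}g(r))$.

If $r^2\geq7n$, the terms with $r/2\leq i<r-\Delta$ are $\OO(e^{-c\sqrt n}\max(\eta_y,\eta_r))$. By Lemma~\ref{lmm-H}, the terms with $i<r/2$ add up to $(1+o(1))He^{c_0y^2/n}$ and are concentrated on $i\sim y$.

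In both cases, the proposition follows from (\ref{UV}), (\ref{weights}) and Lemma~\ref{lmm-lagrange}.
\end{proof}

Propositions~\ref{pro-mid} and~\ref{pro-top}, together with (\ref{V-small}), complete the proof of Theorem~\ref{thm-GN}.

\section{Consequences}\label{sec-cons}

\begin{proof}[Proof of Corollary~\ref{cor-small}]
Combine Theorem~\ref{thm-GN} with (\ref{Phi-xi}), (\ref{xi-exp}) and
\[
\binom nk=\frac{n^k}{k!}\exp\left(-\frac{k^2}{2n}+\OO\left(\frac kn+\frac{k^3}{n^2}\right)\right).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-jump}]
If $r/\sqrt n\to\infty$, then $y=o(r)$, and the claim follows from (\ref{V-small}) and Propositions~\ref{pro-low}(ii) and~\ref{pro-mid}. So let $r=\OO(\sqrt n)$. A component of deficit at most $2$ has at most $4$ attached reticulations. By Proposition~\ref{pro-top}, it remains to compare $U_{n,k}$ and $V_{n,k}$. Since $c_*^2>7$, we may assume that $r^2\geq7n$. Then Stirling's formula gives
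\[
\log\frac{U_{n,k}}{V_{n,k}}=r\varphi(q)+\frac32\log n+\OO(1),\qquad q(1-q)=\frac\Lambda{r^2}.
\]
Replacing $\Lambda=4n/3+\OO(\sqrt n)$ by $4n/3$ changes $r\varphi(q)$ by $\OO(1)$. After this replacement, the function $r\mapsto r\varphi(q)$ vanishes at $c_*\sqrt n$. Its derivative is $-\log q\geq\log2$, and its second derivative is $\OO(n^{-1/2})$. As $-\log q_0=2(1-q_0)$, its value at $r_*$ is $-\frac32\log n+o(1)$. Hence $U_{n,k}/V_{n,k}$ tends to $0$ if $r-r_*\to-\infty$, and to $\infty$ if $r-r_*\to+\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-unimodal}]
It suffices to compare $\GN_{n,k+1}$ with $\GN_{n,k}$ along every sequence $k=k(n)$. If $k-n$ is constant, the claim follows from Proposition~\ref{pro-low}(ii), because both expressions there decrease strictly in $m$.

Let $n-k\to\infty$. By (\ref{def-u}), $dx/du=\Theta(u)$, and by (\ref{xi-exp}), $d\xi/du=\OO(u)$. So $\xi$ is Lipschitz in $x$ on $[0,1]$. Now (\ref{Phi-xi}) gives
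\[
\frac{\GN_{n,k+1}}{\GN_{n,k}}=\Theta\left(\frac{n(n-k)}{k+1}\right)\to\infty.
\]

Finally, let $h\to\infty$. Increasing $k$ by one decreases $r$ by one and multiplies $\Lambda$ by $1+\OO(1/n)$. It therefore multiplies $Q$ by $\OO(n/h)$ and $H$ by $\OO(1/r)$. If $U_{n,k+1}\neq0$, then (\ref{UV}) yields $U_{n,k+1}/U_{n,k}=\OO(n/(hr))$. This tends to $0$, because $h+r=n-1$ and both $h$ and $r$ tend to infinity. If $r=\OO(\sqrt n)$, we also have $V_{n,k+1}/V_{n,k}=\OO(r/n)\to0$. If $r/\sqrt n\to\infty$, the term $V_{n,k+1}$ is negligible by (\ref{V-small}). Thus, $\GN_{n,k+1}/\GN_{n,k}\to0$.
\end{proof}

\section{Conclusion}\label{sec-con}

We have found the first-order asymptotics of $\GN_{n,k}$ for every admissible $k$. The proof shows that a typical galled network is organized around one tree component. For $k\leq n$, all but a bounded number of reticulations are attached to it. For $k>n$, it carries about $2n-k$ reticulations, until $2n-k$ comes down to the order $\sqrt n$. At $2n-k=r_*+\OO(1)$, it still has order $\sqrt n$ and then disappears at once. For tree-child networks, we have shown that the cube-root threshold of \cite{FuYu} separates the two phases on the entire range of $k$, and we have identified the limit law in the critical window.

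Some questions remain. We have not made our error terms effective, so the conjecture of \cite{FuYuZh} is not settled here for every $n$. Also, Theorem~\ref{thm-TC} has an additive error, and it does not give the order of magnitude of $X_{n,k}$ above the threshold.

\end{document}
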